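\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hellinger measurement-induced nonlocality in arbitrary dimension:
sharp bounds, many copies and hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we study measurement-induced nonlocality based on Hellinger
distance (H-MIN) for arbitrary $m\times n$ mixed states. We attach two matrices
to a state and show that they determine the deviation of H-MIN from unity within
a factor of two, whatever the degeneracy of the marginal. For every state we then
obtain the exact exponential rate at which H-MIN of many copies approaches unity.
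For almost all states, including all $2\times n$ states and all states with
maximally mixed marginal, this rate is given by the largest eigenvalue of the two
matrices. Except when the two matrices give the same rate, we obtain a closed
formula for the many-copy H-MIN with exponentially small relative error. We also
prove that evaluating H-MIN of a single copy is NP-hard, so that the known
$2\times n$ formula has no efficiently computable extension to all dimensions
unless P${}={}$NP.
\end{abstract}

\maketitle

\section{Introduction}

A measurement on one part of a composite quantum system can alter the state of
the whole while leaving the state of each part unchanged. Luo and Fu \cite{min}
turned this effect into a correlation measure, measurement-induced nonlocality
(MIN). Like quantum discord \cite{discord}, and unlike entanglement or the
violation of a Bell inequality, it can be nonzero for separable states. Its
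original form uses the Hilbert-Schmidt norm and suffers from the local ancilla
problem \cite{piani}.

Indrajith, Muthuganesan and Sankaranarayanan \cite{hmin} avoided this problem
with a MIN based on Hellinger distance (H-MIN), which coincides with the MIN based
on skew information \cite{skew,iajd}. They gave closed formulas for pure states
and $2\times n$ states, and a spectral upper bound for $m\times n$ states. The
difficulty in higher dimension is the optimization over bases of the degenerate
eigenspaces of the marginal. Mirafzali et al.\ \cite{block} showed, for the
Hilbert-Schmidt MIN, that the eigenspaces can be treated separately. This improves
the spectral bound and makes it exact when no multiplicity exceeds two. For larger
multiplicities, Zhang, Ma and Yu \cite{iajd} proposed a numerical method of Jacobi
type. Large multiplicities are not exceptional: as soon as the marginal is mixed,
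the marginal of many copies has exponentially large eigenspaces.

In this article, we treat arbitrary multiplicities by means of two matrices $K$
and $W$ built from $\sqrt\rho$. They give two-sided bounds on H-MIN, denoted $N_H$
(Theorem~\ref{t:one}), which are sharp in every dimension (Theorem~\ref{t:sharp}).
Our main result (Theorem~\ref{t:many}) is that the bounds close up for many copies.
For every bipartite state,
\begin{equation}
\lim_{k\to\infty}\big(1-N_H(\rho^{\otimes k})\big)^{1/k}=\max\{\lambda_K,\lambda_W\},
\end{equation}
where $\lambda_K$ and $\lambda_W$ are defined on a single copy and are,
generically, the largest eigenvalues of $K$ and $W$. The earlier spectral bounds
miss this rate already for isotropic states. We then show that the single-copy
value is NP-hard to compute (Theorem~\ref{t:hard}). To our knowledge, neither the
many-copy behaviour nor the complexity of MIN has been determined before.

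\section{MIN based on Hellinger distance}

Let $\rho$ be a state on $\mathcal H^a\otimes\mathcal H^b$, of dimension
$m\times n$, with marginal $\rho^a$. We write $S=\sqrt\rho$ and
$\|\mathcal O\|^2=\tr(\mathcal O^\dagger\mathcal O)$, and we omit identity
operators on $b$. A von Neumann measurement $\Pi^a=\{|j\rangle\langle j|\}$ is
locally invariant if it preserves $\rho^a$, that is, if each $|j\rangle$ is an
eigenvector of $\rho^a$. H-MIN is defined as \cite{hmin}
\begin{equation}
N_H(\rho)=\max_{\Pi^a}\|S-\Pi^a(S)\|^2
=1-\min_{\Pi^a}\sum_j\|\langle j|S|j\rangle\|^2, \label{def}
\end{equation}
where $\Pi^a$ is locally invariant,
$\Pi^a(S)=\sum_j|j\rangle\langle j|S|j\rangle\langle j|$, and
$\langle j|S|j\rangle$ is an operator on $\mathcal H^b$.

Let $p_1,\dots,p_\ell$ be the distinct nonzero eigenvalues of $\rho^a$, with
eigenprojectors $P_r$ of rank $m_r$. The kernel of $\rho^a$ plays no role, since
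$S$ vanishes on $\ker\rho^a\otimes\mathcal H^b$. With $B_r=\tr_a(P_rSP_r)$, we
define the $\ell\times\ell$ matrices
\begin{equation}
K_{rs}=\frac{\tr(B_rB_s)}{\sqrt{m_rm_s}},\qquad
W_{rs}=\frac{\tr(P_rSP_sS)}{\sqrt{m_rm_s}}. \label{KW}
\end{equation}
These are the Gram matrices of the positive operators $B_r/\sqrt{m_r}$ and
$S^{1/2}P_rS^{1/2}/\sqrt{m_r}$ respectively. Hence both are positive semidefinite
and have nonnegative entries. If $\rho^a=\I/m$, they reduce to the numbers
\begin{equation}
K=\kappa:=\frac1m\|\tr_a\sqrt\rho\,\|^2,\qquad W=\frac1m. \label{kappa}
\end{equation}

\section{H-MIN for mixed state}

The proof of the first theorem combines the splitting into eigenspaces
\cite{block} with two known tools: the pinching inequality \cite{pinch}, and the
average of skew information over all bases \cite{avg1,avg2}. What matters for us
is that the two tools produce the same pair of quantities.

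\begin{theorem}\label{t:one}
For any bipartite state,
\begin{equation}
\sum_r\max\{K_{rr},W_{rr}\}\le 1-N_H(\rho)\le
\sum_r\frac{m_r}{m_r+1}\,(K_{rr}+W_{rr}). \label{one}
\end{equation}
In particular the two sides differ by a factor smaller than two.
\end{theorem}

\begin{proof}
The bases of different eigenspaces are chosen independently. Fix $r$, put $d=m_r$,
and regard $S_r=P_rSP_r$ as an operator on $\mathbb C^d\otimes\mathcal H^b$. We
must bound the minimum of $c=\sum_{j=1}^d\|\langle j|S_r|j\rangle\|^2$ over
orthonormal bases of $\mathbb C^d$.

Since $\sum_j\langle j|S_r|j\rangle=B_r$, we have
\begin{equation}
c=K_{rr}+\sum_j\|\langle j|S_r|j\rangle-B_r/d\|^2\ge K_{rr}. \label{var}
\end{equation}
Next, with $U=\sum_je^{2\pi\mathrm ij/d}|j\rangle\langle j|$,
\[
\Pi^a(S_r)=\frac1d\sum_{i=0}^{d-1}U^iS_rU^{-i}\ge\frac1dS_r .
\]
As $S_r\ge0$, it follows that $c=\tr[S_r\Pi^a(S_r)]\ge\tr S_r^2/d=W_{rr}$. This
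proves the left inequality.

For the right inequality, write $S_r=\sum_{i,i'}|i\rangle\langle i'|\otimes S_{ii'}$
in a fixed basis and define
\begin{equation}
M=\sum_{i,i',h,h'}\tr(S_{ii'}S_{hh'})\,
|i\rangle\langle i'|\otimes|h\rangle\langle h'|. \label{M}
\end{equation}
Then $\|\langle\psi|S_r|\psi\rangle\|^2=\langle\psi\psi|M|\psi\psi\rangle$.
Moreover $\tr M=dK_{rr}$ and $\tr(M\F)=dW_{rr}$, where $\F$ is the flip operator.
The Haar average of $|\psi\psi\rangle\langle\psi\psi|$ is $(\I+\F)/(d(d+1))$. So
the average of $c$ over all bases is $d(K_{rr}+W_{rr})/(d+1)$, and the minimum is
no larger. Summing over $r$ completes the proof.
\end{proof}

For comparison, the method of \cite{block} applied to $\sqrt\rho$ gives
$c\ge K_{rr}+\nu_r$, with equality at the optimal basis when $m_r\le2$. Here
$\nu_r$ is the sum of the $m_r-1$ least eigenvalues of the matrix with entries
$\tr[M(X_i\otimes X_{i'})]$, where $\{X_i\}$ is an orthonormal basis of traceless
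Hermitian operators on the eigenspace. We call this the spectral bound. It refines
the bound of \cite{hmin}, and it may be included as a third entry of the maximum
in (\ref{one}). It does not replace the entry $W_{rr}$, which can be exponentially
larger (Section~\ref{s:iso}).

\begin{theorem}\label{t:exact}
In any dimension and for any degeneracy,
\begin{enumerate}
\item[(i)] $N_H(\rho)=1-\tr K$ for classical-quantum states
$\rho=\sum_i|i\rangle\langle i|\otimes\rho_i$;
\item[(ii)] $N_H(\rho)=1-\tr W$ for maximally correlated states
$\rho=\sum_{i,i'}\rho_{ii'}|ii\rangle\langle i'i'|$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\rho^a$ is diagonal in $\{|i\rangle\}$. In each eigenspace, measure
in the Fourier basis of the vectors $|i\rangle$ that span it. Every vector
$|f\rangle$ of this basis has components of modulus $m_r^{-1/2}$. In case (i),
$\langle f|S|f\rangle=B_r/m_r$, so that $c=K_{rr}$. In case (ii),
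$S=\sum s_{ii'}|ii\rangle\langle i'i'|$, and
$\|\langle f|S|f\rangle\|^2=m_r^{-2}\sum|s_{ii'}|^2$ with $i,i'$ running over the
eigenspace, so that $c=W_{rr}$. Theorem~\ref{t:one} shows that these values are
minimal.
\end{proof}

Pure states are maximally correlated, with $W_{rr}=m_rp_r^2$. Thus (ii) contains
the pure-state formula $N_H=1-\tr(\rho^a)^2$ of \cite{skew,iajd,hmin}.

\begin{theorem}\label{t:sharp}
If $\rho^a=\I/m$ with $m\ge2$, then $1/m^2\le\kappa\le1$ and
\begin{equation}
\frac m{m+1}(1-\kappa)\le N_H(\rho)\le1-\max\Big\{\kappa,\frac1m\Big\}. \label{mm}
\end{equation}
For every $m$ and every $\kappa$ in this range, each bound is attained by an
$m\times m$ state.
\end{theorem}

\begin{proof}
Eq.~(\ref{mm}) is (\ref{one}) with (\ref{kappa}). Comparing its two sides gives
the range of $\kappa$.

Consider the isotropic state
$\rho=x\Phi+(1-x)(\I-\Phi)/(m^2-1)$, where $\Phi$ projects on
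$m^{-1/2}\sum_i|ii\rangle$. Its operator $M$ commutes with $U\otimes U$ for all
unitaries $U$. Hence every basis gives the average value of $c$, and the left
bound is attained. Here
\begin{equation}
\kappa=\frac1{m^2}\Big(\sqrt x+\sqrt{(m^2-1)(1-x)}\Big)^2, \label{kiso}
\end{equation}
which runs from $1$ to $1/m^2$ as $x$ runs from $1/m^2$ to $1$.

For the right bound we use Theorem~\ref{t:exact}. The states
$\frac1m\sum_i|i\rangle\langle i|\otimes|\beta_i\rangle\langle\beta_i|$ have
$N_H=1-\kappa$, and $\kappa=m^{-2}\sum_{i,i'}|\langle\beta_i|\beta_{i'}\rangle|^2$
covers $[1/m,1]$. The maximally correlated states with
$s_{ii'}\propto(1-t)\delta_{ii'}+t$, $0\le t\le1$, have $N_H=1-1/m$, and
$\kappa=1/(m+m(m-1)t^2)$ covers $[1/m^2,1/m]$.
\end{proof}

\section{H-MIN for many copies}

In this section we evaluate $N_H(\rho^{\otimes k})$, where the measurement acts
jointly on the $k$ copies of $a$. The degeneracy of $(\rho^a)^{\otimes k}$ is
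governed by the lattice
\[
\mathcal L=\Big\{z\in\mathbb Z^\ell:\ \sum_rz_r=0,\ \ \prod_rp_r^{z_r}=1\Big\}.
\]
We call $\rho$ \emph{nonresonant} if $\mathcal L=\{0\}$. This holds for almost all
spectra. It always holds when $\ell\le2$, hence for all $2\times n$ states and
whenever $\rho^a=\I/m$. Let
\[
\mathcal Q=\Big\{q\in(0,\infty)^\ell:\ \sum_rm_rq_r=1,\ \
\prod_rq_r^{z_r}=1\ \text{ for all }z\in\mathcal L\Big\},
\]
which contains $p$. For $q\in\mathcal Q$ let $v(q)$ be the unit vector with
components $\sqrt{m_rq_r}$. For $X=K,W$ we define
\begin{equation}
\lambda_X=\sup_{q\in\mathcal Q}\,v(q)^tX\,v(q),\qquad
\Lambda(\rho)=\max\{\lambda_K,\lambda_W\}. \label{lam}
\end{equation}

A word $\mathbf r\in\{1,\dots,\ell\}^k$ has a type $t\in\mathbb N^\ell$, which
counts the occurrences of each letter. Write
$m_{\mathbf r}=\prod_im_{r_i}$ and $q_{\mathbf r}=\prod_iq_{r_i}$. We put two words
in the same class $\E$ if their types differ by an element of $\mathcal L$. The
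classes label the nonzero eigenvalues of $(\rho^a)^{\otimes k}$. The eigenprojector
of $\E$ is $\sum_{\mathbf r\in\E}P_{r_1}\otimes\cdots\otimes P_{r_k}$, of rank
$d_\E=\sum_{\mathbf r\in\E}m_{\mathbf r}$. For $q\in\mathcal Q$, the number
$q_{\mathbf r}$ takes a constant value $q_\E$ on each class. Finally we set
\begin{equation}
u_\E=\frac1{\sqrt{d_\E}}\sum_{\mathbf r\in\E}\sqrt{m_{\mathbf r}}\,|\mathbf r\rangle
\in(\mathbb R^\ell)^{\otimes k},\qquad
G_k(X)=\sum_\E u_\E^t\,X^{\otimes k}u_\E. \label{G}
\end{equation}

\begin{lemma}\label{l:type}
There is a constant $c_0$, depending only on the spectrum of $\rho^a$, such that
$\sup_{q\in\mathcal Q}d_\E q_\E\ge(k+1)^{-c_0}$ for all $k\ge1$ and all classes $\E$.
\end{lemma}

\begin{proof}
Let $t^0$ be the type of a word in $\E$, and let $\mathcal L_{\mathbb R}$ be the
real span of $\mathcal L$. On the simplex
$\Delta=\{t\in[0,k]^\ell:\sum_rt_r=k\}$ define the continuous concave function
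$\phi(t)=\sum_rt_r\ln(km_r/t_r)$. For $\theta\perp\mathcal L_{\mathbb R}$, the
vector $q_r=e^{\theta_r}/\sum_sm_se^{\theta_s}$ lies in $\mathcal Q$. The Gibbs
variational principle gives
\[
-\ln q_\E=k\ln\sum_rm_re^{\theta_r}-\theta\cdot t^0
=\max_{t\in\Delta}\big[\phi(t)+\theta\cdot(t-t^0)\big].
\]
The bracket is concave in $t$ and affine in $\theta$, and $\Delta$ is compact. By
the minimax theorem \cite{sion}, the infimum over $\theta$ may be taken first. It
is $-\infty$ unless $t-t^0\in\mathcal L_{\mathbb R}$. Therefore
\begin{equation}
\sup_{q\in\mathcal Q}q_\E\ge e^{-\phi(t^*)}, \label{dual}
\end{equation}
where $t^*$ maximizes $\phi$ on $\Delta\cap(t^0+\mathcal L_{\mathbb R})$.

We now round $t^*$ to a type, by the proximity argument of integer programming
\cite{cook}. The intersection of $\mathcal L_{\mathbb R}$ with a closed orthant is
a rational polyhedral cone, so it is generated by finitely many $g_i\in\mathcal L$.
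Fix generators for each of the $2^\ell$ orthants. Using an orthant that contains
$t^*-t^0$, write $t^*-t^0=\sum_ia_ig_i$ with $a_i\ge0$, and put
$t=t^0+\sum_i\lfloor a_i\rfloor g_i$. Each $t_r$ lies between $t_r^0$ and $t_r^*$,
and $t-t^0\in\mathcal L$. So $t$ is the type of a word in $\E$. Moreover
$\|t-t^*\|\le\sum_i\|g_i\|$, which is bounded independently of $k$ and $\E$.

The function $s\ln s$ varies by $O(\ln(k+1))$ on any subinterval of $[0,k]$ of
bounded length. Hence $\phi(t)\ge\phi(t^*)-c_1\ln(k+1)$ for a constant $c_1$. The
standard estimate for the size of a type class \cite{cover} gives
\[
d_\E\ge\frac{k!}{\prod_rt_r!}\prod_rm_r^{t_r}\ge(k+1)^{-\ell}e^{\phi(t)}
\ge(k+1)^{-\ell-c_1}e^{\phi(t^*)}.
\]
Together with (\ref{dual}), this proves the lemma.
\end{proof}

\begin{theorem}\label{t:many}
For any bipartite state $\rho$, any $k\ge1$ and $X=K,W$,
\begin{gather}
\max\{G_k(K),G_k(W)\}\le1-N_H(\rho^{\otimes k})\le G_k(K)+G_k(W), \label{many}\\
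\lambda_X^k\le G_k(X)\le(k+1)^{c_0+\ell}\lambda_X^k. \label{rate}
\end{gather}
Consequently
\begin{equation}
\lim_{k\to\infty}\big(1-N_H(\rho^{\otimes k})\big)^{1/k}=\Lambda(\rho). \label{limit}
\end{equation}
If $\lambda_K\ne\lambda_W$ and $X$ is the matrix with the larger value, then
$1-N_H(\rho^{\otimes k})=G_k(X)\,(1+O(e^{-\gamma k}))$ for some $\gamma>0$.

If $\rho$ is nonresonant, then $\lambda_X$ is the largest eigenvalue of $X$, and
\begin{equation}
G_k(X)=\sum_{t_1+\dots+t_\ell=k}\xi_1^{t_1}\cdots\xi_\ell^{t_\ell}, \label{hk}
\end{equation}
where $\xi_1,\dots,\xi_\ell$ are the eigenvalues of $X$.
\end{theorem}

\begin{proof}
Since $\sqrt{\rho^{\otimes k}}=S^{\otimes k}$, the traces in (\ref{KW}) factorize
over the copies. The diagonal entries of the two matrices of $\rho^{\otimes k}$
are therefore
\begin{align*}
\frac1{d_\E}\sum_{\mathbf r,\mathbf s\in\E}\prod_{i=1}^k\tr(B_{r_i}B_{s_i})
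&=u_\E^tK^{\otimes k}u_\E,\\
\frac1{d_\E}\sum_{\mathbf r,\mathbf s\in\E}\prod_{i=1}^k\tr(P_{r_i}SP_{s_i}S)
&=u_\E^tW^{\otimes k}u_\E.
\end{align*}
Theorem~\ref{t:one} applied to $\rho^{\otimes k}$ now gives (\ref{many}).

For $q\in\mathcal Q$ and $v=v(q)$ we have
\begin{equation}
v^{\otimes k}=\sum_\E\sqrt{d_\E q_\E}\;u_\E,\qquad\sum_\E d_\E q_\E=1. \label{exp}
\end{equation}
Let $Y=(X^{1/2})^{\otimes k}$, which exists because $X$ is positive semidefinite.
The triangle and Cauchy-Schwarz inequalities give
\[
(v^tXv)^k=\|Yv^{\otimes k}\|^2
\le\Big(\sum_\E\sqrt{d_\E q_\E}\,\|Yu_\E\|\Big)^2\le\sum_\E\|Yu_\E\|^2=G_k(X).
\]
The supremum over $q$ gives the left inequality of (\ref{rate}).

On the other hand, $X$ and the vectors $u_\E$ have nonnegative entries. We may
thus expand $(v^tXv)^k$ by (\ref{exp}) and keep a single term:
\[
d_\E q_\E\;u_\E^tX^{\otimes k}u_\E\le(v^tXv)^k\le\lambda_X^k .
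\]
By Lemma~\ref{l:type}, $u_\E^tX^{\otimes k}u_\E\le(k+1)^{c_0}\lambda_X^k$. There
are at most $(k+1)^\ell$ classes, which gives the right inequality of
(\ref{rate}). Eq.~(\ref{limit}) and the statement on the relative error follow
from (\ref{many}) and (\ref{rate}).

Finally let $\mathcal L=\{0\}$. Then $v(q)$ runs over all unit vectors with
positive components. A symmetric matrix with nonnegative entries has a nonnegative
eigenvector for its largest eigenvalue, so this eigenvalue equals $\lambda_X$.
Each class consists of the words of one type, and $m_{\mathbf r}$ is constant on
it. The $u_\E$ are then the usual orthonormal basis of the symmetric subspace of
$(\mathbb R^\ell)^{\otimes k}$, and $G_k(X)$ is the trace of $X^{\otimes k}$ on
that subspace. Evaluating this trace in an eigenbasis of $X$ gives (\ref{hk}).
\end{proof}

The two classes of Theorem~\ref{t:exact} are closed under tensor powers. For them
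the formula is exact at every $k$: $1-N_H(\rho^{\otimes k})$ equals $G_k(K)$ for
classical-quantum states and $G_k(W)$ for maximally correlated states.

A single copy of a correlated classical-quantum state has $N_H=0$ if its marginal
is nondegenerate. The many-copy rate detects every correlation.

\begin{corollary}\label{c:faith}
$\Lambda(\rho)=1$ if $\rho$ is a product state, and $\Lambda(\rho)<1$ otherwise.
Thus $N_H(\rho^{\otimes k})$ tends to $1$ exponentially fast for every non-product
state.
\end{corollary}

\begin{proof}
For product states $N_H(\rho^{\otimes k})=0$, so $\Lambda=1$. Let $\rho$ not be a
product state. Each supremum in (\ref{lam}) is attained at some $q$ in the closure
of $\mathcal Q$, and $\sigma=\sum_rq_rP_r$ is a state. With
$B=\sum_r\sqrt{q_r}B_r$,
\begin{equation}
v^tKv=\|B\|^2=\tr[S(\sqrt\sigma\otimes B)],\qquad
v^tWv=\tr(S\sqrt\sigma S\sqrt\sigma). \label{sig}
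\end{equation}
By the Cauchy-Schwarz inequality $\|B\|^2\le\|B\|$, and $\|B\|=1$ would force
$S=\sqrt\sigma\otimes B$. Hence $\lambda_K<1$. Similarly
$v^tWv\le\tr(\rho^a\sigma)\le\max_rp_r$. This is less than $1$, because a state
with a pure marginal is a product state.
\end{proof}

\section{Hardness of computing H-MIN}

We now show that the gap in Theorem~\ref{t:one} cannot be closed efficiently for a
single copy. The corresponding hardness of quantum discord is due to Huang
\cite{huang}. Our reduction starts from graph 3-colouring, which Lee and Watrous
\cite{lee} also used for a quadratic minimization over unitaries. It stores a list
of matrices in the blocks of a bipartite operator, in the spirit of Gurvits
\cite{gurvits}. The additional requirement here is that a whole orthonormal basis,
and not just one vector, must solve the problem.

\begin{theorem}\label{t:hard}
For $m\times n$ states with rational entries, $\rho^a=\I/m$ and $n\le4m^2$, it is
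NP-hard to distinguish between
\[
N_H(\rho)=1-\kappa\qquad\text{and}\qquad N_H(\rho)<1-\kappa-\frac1{256\,m^6}.
\]
\end{theorem}

\begin{proof}
Deciding whether a connected graph $(V,E)$ with $E\ne\emptyset$ is 3-colourable is
NP-complete \cite{garey}. Put $m=|V|+|E|+1$, label the elements of $V\cup E$ by
$1,\dots,m-1$, and let $\mathcal H^a$ have the basis
$|0\rangle,\dots,|m-1\rangle$.

\emph{The state.} For each edge $e=\{u,v\}$ define
\[
D_e=\sum_{g\in\{u,v,e\}}|g-1\rangle\langle g|.
\]
The matrix $\sum_e(D_eD_e^\dagger+D_e^\dagger D_e)$ is diagonal, with integer
entries $\Delta_g\le2|E|$. Let $R=2|E|+1\le2m$. Form a list $L_1,\dots,L_J$ that
contains each $D_e$ twice and each projector $|g\rangle\langle g|$ exactly
$R-\Delta_g\ge1$ times. Then
\[
\sum_i(L_iL_i^\dagger+L_i^\dagger L_i)=2R\,\I .
\]
Taking the trace gives $J\le\sum_i\|L_i\|^2=Rm\le2m^2$. Let $\mathcal H^b$ have
dimension $n=2J$ and basis $|i,0\rangle,|i,1\rangle$, and define
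\[
T=\sum_i\big(L_i\otimes|i,0\rangle\langle i,1|
+L_i^\dagger\otimes|i,1\rangle\langle i,0|\big),\qquad
\rho=\frac{(\I+T)^2}{\mathcal N},
\]
with $\mathcal N=m(n+2R)\le8m^3$. Since $\tr_bT=0$ and $\tr_bT^2=2R\,\I$, this is a
state with $\rho^a=\I/m$. It is computed from the graph in polynomial time. Each
$L_i$ has operator norm $1$, so $\I+T\ge0$ and
$\sqrt\rho=(\I+T)/\sqrt{\mathcal N}$. Eq.~(\ref{var}) then reads
\begin{equation}
N_H(\rho)=1-\kappa-\frac2{\mathcal N}\min_{\{\psi^{j}\}}\sum_jf(\psi^{j}),\quad
f(\psi)=\sum_i\Big|\langle\psi|L_i|\psi\rangle-\frac{\tr L_i}m\Big|^2, \label{red}
\end{equation}
where the minimum is over orthonormal bases of $\mathcal H^a$.

\emph{Colourable graphs.} Take a proper colouring $z_v$ by cube roots of unity.
For $e=\{u,v\}$ let $z_e$ be the third root, so that $z_u+z_v+z_e=0$. The vectors
with components
\[
\psi^{j}_g=m^{-1/2}\,e^{2\pi\mathrm ijg/m}\,z_1z_2\cdots z_g,\qquad j,g=0,\dots,m-1,
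\]
form an orthonormal basis (the empty product is $1$). They satisfy
$|\psi_g^{j}|^2=1/m$ and
$\langle\psi^{j}|D_e|\psi^{j}\rangle=e^{2\pi\mathrm ij/m}(z_u+z_v+z_e)/m=0$. Thus
$f(\psi^{j})=0$ for every $j$, and $N_H=1-\kappa$.

\emph{Non-colourable graphs.} Suppose that a unit vector has
$f(\psi)\le(\epsilon/m)^2$, where $\epsilon=1/(8m)$. We show that the graph is
then colourable. Put $y_g=m\,\overline{\psi}_{g-1}\psi_g$. The projectors in the
list give $|m|\psi_g|^2-1|\le\epsilon$, and hence $||y_g|-1|\le\epsilon$. The
matrices $D_e$ give $|y_u+y_v+y_e|\le\epsilon$. The phases $z_g=y_g/|y_g|$
therefore satisfy $|z_u+z_v+z_e|\le4\epsilon$.

If $\vartheta_e\in[0,\pi]$ is the angle between $z_u$ and $z_v$, this implies
$|2\cos(\vartheta_e/2)-1|\le4\epsilon$. The function $2\cos(\vartheta/2)-1$ is
concave on $[0,\pi]$, equals $1$ at $0$ and vanishes at $2\pi/3$. Its modulus is
thus at least $\frac3{2\pi}|\vartheta-2\pi/3|$, and so
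\[
|\vartheta_e-2\pi/3|\le\eta:=\frac{8\pi\epsilon}3=\frac\pi{3m}
\quad\text{for every edge }e.
\]
Multiply all $z_v$ by a common phase so that one of them equals $1$. Following a
spanning tree from that vertex, we assign to each $v$ a cube root of unity within
angle $|V|\eta$ of $z_v$. If the two ends of an edge $e$ received the same root,
we would have
\[
2\pi/3\le\vartheta_e+\eta\le(2|V|+1)\eta<2m\eta=2\pi/3,
\]
which is impossible. So the assignment is a proper colouring.

For a non-colourable graph, then, $f(\psi)>1/(64m^4)$ for every unit vector. The
last term subtracted in (\ref{red}) exceeds
$\frac2{8m^3}\cdot\frac m{64m^4}=\frac1{256m^6}$, which completes the proof.
\end{proof}

The number $\kappa$ is easy to compute. Hence, unless P${}={}$NP, no algorithm
approximates H-MIN within $\varepsilon$ in time polynomial in the input size and
$1/\varepsilon$. In particular, the iteration of \cite{iajd} cannot have such a
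guarantee for all states.

\section{Examples}

In this section we apply Theorem~\ref{t:many} to some families of states.

\subsection{$2\times n$ states}

If $\rho^a=\I/2$, then $\Lambda=\max\{\kappa,1/2\}$. For a Bell diagonal state,
$\kappa=(\tr\sqrt\rho)^2/4$. If $\rho^a$ has two distinct nonzero eigenvalues, we
write in its eigenbasis
\[
\sqrt\rho=\begin{pmatrix}B_1&D\\D^\dagger&B_2\end{pmatrix},\qquad b_r=\|B_r\|^2 .
\]
Both $K$ and $W$ have the diagonal $(b_1,b_2)$, while $K_{12}=\tr(B_1B_2)$ and
$W_{12}=\|D\|^2$. With $g=\max\{\tr(B_1B_2),\|D\|^2\}$ we obtain
\begin{equation}
\Lambda=\frac12\Big(b_1+b_2+\sqrt{(b_1-b_2)^2+4g^2}\Big).
\end{equation}
The single-copy value is $N_H=2\|D\|^2$. The overlap $\tr(B_1B_2)$ does not enter
it, but can decide the rate.

\subsection{Isotropic and Werner states}\label{s:iso}

For both families $\rho^a=\I/m$ and $\kappa=(\tr\sqrt\rho)^2/m^2$, so that
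$\Lambda=\max\{\kappa,1/m\}$. By (\ref{kiso}), the isotropic states pass from
$\Lambda=\kappa$ to $\Lambda=1/m$ at
\[
x_c=\frac{\big(1+(m-1)\sqrt{m+1}\big)^2}{m^3},
\]
which is $(2+\sqrt3)/4$ for two qubits. Beyond $x_c$ the rate equals that of a
maximally entangled state.

The operator (\ref{M}) commutes with all $U\otimes U$, so
$M=\alpha\I+\beta\F$. The values of $\tr M$ and $\tr(M\F)$ give
$m\alpha+\beta=\kappa$ and $\alpha+m\beta=1/m$. In particular
$\beta=(1-\kappa)/(m^2-1)$, and $\alpha,\beta\ge0$. For a unit vector $\psi$ of
$k$ copies of $a$,
\[
\langle\psi\psi|M^{\otimes k}|\psi\psi\rangle
=\sum_{A\subseteq\{1,\dots,k\}}\alpha^{k-|A|}\beta^{|A|}\,\tr\psi_A^2,
\]
where $\psi_A$ is the reduced state of the copies in $A$. Complementary sets have
equal purity, so
\[
\tr\psi_A^2\ge\max\{m^{-|A|},m^{|A|-k}\}\ge m^{-|A|}+m^{|A|-k}-m^{-k/2}.
\]
Summing over $A$ and over the $m^k$ basis vectors, and using (\ref{many}), we get
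\begin{equation}
0\le\kappa^k+m^{-k}-\big(1-N_H(\rho^{\otimes k})\big)
\le\Big[\frac{\sqrt m}{m+1}\Big(\kappa+\frac1m\Big)\Big]^k. \label{iso}
\end{equation}
As $2\sqrt m<m+1$, the error is exponentially smaller than $\Lambda^k$.

At $\kappa=1/m$, eq.~(\ref{iso}) gives $1-N_H(\rho^{\otimes k})\sim2m^{-k}$. The
state $\frac1m\sum_i|ii\rangle\langle ii|$ has the same $K$ and $W$, but gives
exactly $m^{-k}$. So when $\lambda_K=\lambda_W$, both ends of (\ref{many}) occur,
and no formula in terms of $K$ and $W$ alone can remove the factor of two.

We can also compare with the spectral bound. For isotropic states with $x_c<x<1$
we have $\beta<1/m^2<\kappa<1/m$. The least eigenvalue entering that bound for $k$
copies is $\beta^k$, with multiplicity $(m^2-1)^k\ge m^k-1$. The bound is therefore
\[
1-N_H(\rho^{\otimes k})\ge\kappa^k+(m^k-1)\beta^k .
\]
Both $\kappa$ and $m\beta$ are below $1/m$. The spectral bound thus falls short of
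the true value $m^{-k}(1+o(1))$ by an exponential factor.

\subsection{A resonant state}

The restriction to $\mathcal Q$ in (\ref{lam}) cannot be dropped. Consider
\[
\rho=\tfrac17\big(4|00\rangle\langle00|+2|11\rangle\langle11|+|20\rangle\langle20|\big),
\qquad
K=\frac17\begin{pmatrix}4&0&2\\0&2&0\\2&0&1\end{pmatrix},
\]
for which $N_H(\rho)=0$ and $W=\mathrm{diag}(4,2,1)/7$. The lattice $\mathcal L$ is
generated by $(1,-2,1)$, so $q\propto(1,w,w^2)$ with $w>0$. Then $\lambda_W\le4/7$
and
\[
\Lambda=\lambda_K=\max_{w>0}\frac{4+6w+w^2}{7(1+w+w^2)}=\frac{4+2\sqrt{19}}{21},
\]
which is strictly smaller than the largest eigenvalue $5/7$ of $K$.

\section{Relation with other correlation measures}

\subsection{Skew-MIN and Hilbert-Schmidt MIN}

All the results hold for skew-MIN, since it equals H-MIN \cite{hmin}. The proofs
of Theorems~\ref{t:one} and \ref{t:many} use only that $S$ is positive, is
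supported on $\mathrm{supp}\,\rho^a\otimes\mathcal H^b$, and is replaced by
$S^{\otimes k}$ for $k$ copies. Taking $S=\rho$, both theorems hold for the
original MIN $N_2(\rho)=\max_{\Pi^a}\|\rho-\Pi^a(\rho)\|^2$, with
$(\tr\rho^2)^k-N_2(\rho^{\otimes k})$ in place of $1-N_H(\rho^{\otimes k})$. The
reduction of Theorem~\ref{t:hard}, applied to the state $(\I+T)/(mn)$, shows that
$N_2$ is NP-hard as well, with gap $1/(512m^9)$.

\subsection{R\'enyi mutual information}

By (\ref{sig}), $v^tKv$ is the maximum over states $\omega$ of the squared affinity
$(\tr[\sqrt\rho\sqrt{\sigma\otimes\omega}])^2$. Thus $-\ln\lambda_K$ is a version,
with $\sigma$ restricted by $\mathcal Q$, of the doubly minimized Petz R\'enyi
mutual information of order $1/2$ studied by Burri \cite{burri}. The other
exponent, $-\ln\lambda_W$, equals $\ln m$ when $\rho^a=\I/m$. The two exponents
parallel the mutual information and the marginal entropy, which are upper bounds
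on the relative entropy MIN \cite{xi}. Theorem~\ref{t:many} shows that for H-MIN
the smaller of the two exponents is attained.

\subsection{H-MIN based on weak measurements}

The weak version $N_w$ of \cite{hmin} groups the projectors of a locally invariant
measurement into two outcomes $\Pi^1,\Pi^2$, and maximizes $\|S-\Omega(S)\|^2$ with
\[
\Omega(S)=\tau S+(1-\tau)(\Pi^1S\Pi^1+\Pi^2S\Pi^2),\qquad0\le\tau<1 .
\]
With $Z=\Pi^1-\Pi^2$, this distance is $\frac12(1-\tau)^2(1-\tr(SZSZ))$. The last
trace is nonnegative, and its average over a uniformly random grouping is
$\tr[S\,\Pi^a(S)]$. Hence
\begin{equation}
\tfrac12(1-\tau)^2N_H(\rho)\le N_w(\rho)\le\tfrac12(1-\tau)^2 .
\end{equation}
By Corollary~\ref{c:faith}, $N_w(\rho^{\otimes k})$ tends to $\frac12(1-\tau)^2$
exponentially fast for every non-product state, while $N_H(\rho^{\otimes k})$ tends
to $1$. The relation $N_w=(1-\tau)^2N_H$ of \cite{hmin}, valid when $a$ is a qubit,
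therefore does not extend to higher dimension for two-outcome measurements.

\section{Conclusion}

In this paper, we have shown that two matrices built from $\sqrt\rho$ control
H-MIN in every dimension and for every degeneracy of the marginal. They fix $1-N_H$
within a factor of two, and exactly for classical-quantum and maximally correlated
states. For many copies of any state they give the exact decay rate of $1-N_H$,
and also its leading term whenever their two rates differ. When the rates
coincide, the leading term is not determined by these matrices, and its general
form remains open. For a single copy, evaluation to inverse polynomial precision
is NP-hard.

\end{document}
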